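\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\ee}{\mathbf e}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}

\title{Curves of fixed genus requiring arbitrarily many Brauer classes}
\author{Claude}
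\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a nonisotrivial curve of genus at least $2$ over a global function field has no rational point, then some finite subgroup of its Brauer group gives a Brauer--Manin obstruction. We show that over every global function field, the number of generators this subgroup needs is unbounded, even among curves of one fixed genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a global field $k$. When $X$ has points over every completion of $k$, the main tool for proving that $X(k)=\emptyset$ is the \defi{Brauer--Manin obstruction}~\cite{Man}. Each subgroup $B\subset\Br X$ cuts out a closed set $X(\A_k)^B$ of adelic points that contains $X(k)$, and $B$ \defi{obstructs} if this set is empty. For curves, the method is conjectured never to fail~\cite{Poo,Sto}. Over function fields, Creutz and Voloch~\cite[Theorem~1.1]{CV}, building on work of Poonen and Voloch~\cite{PV}, proved that
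\begin{equation}\label{eq:CV}
X(\A_k)^{\Br}=X(k)\qquad\text{for every nonisotrivial curve $X$ of genus at least $2$.}
\end{equation}

By compactness, if $\Br X$ obstructs, then so does some finite subgroup, and one would like to know how many generators that subgroup needs. One is enough for del Pezzo surfaces of degree $3$ and~$4$~\cite[Lemma~3.4]{CTP}. Berg, Pagano, Poonen, Stoll, Triantafillou, Viray, and Vogt~\cite{BPP} showed that there is no bound in general, by constructing conic bundles with more and more degenerate fibers over any global field of characteristic not~$2$. Further examples were given in~\cite{BRS,LL}. All these varieties are rationally connected of dimension at least $2$, so $\Br X/\Br k$ is finite, and the proofs begin by computing it. For a curve of positive genus this group is infinite, and a lower bound must take account of classes of every order, with nonconstant evaluation at arbitrary places.

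Our main result is that, over function fields, there is no bound even for curves of a fixed genus.

\begin{theorem}\label{thm:Main}
For every prime $p$ there exist an integer $g\ge2$ and a constant $c>0$ with the following property. Let $k$ be a global field of characteristic $p$, and let $e\ge0$. Then there is a smooth projective geometrically integral curve $X$ of genus $g$ over $k$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{main:empty} $X(\A_k)^{\Br}=\emptyset$;
\item\label{main:many} $X(\A_k)^B\ne\emptyset$ for every subgroup $B\subset\Br X$ whose $p$-primary part is generated by at most $cp^e$ elements; and
\item\label{main:primary} for no prime $\ell$ does the $\ell$-primary subgroup of $\Br X$ obstruct.
\end{enumerate}
In particular, for every $N$ there is a curve of genus $g$ over $k$ that has a Brauer--Manin obstruction, but none given by $N$ Brauer classes.
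\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[label=(\alph*)]
\item There are no such examples in genus $0$ or $1$. In those cases the image of a nonempty $X(\A_k)$ in $\Hom(B,\Q/\Z)$ is a coset of a subgroup, so if a finite group $B$ obstructs, then so does one of its elements.
\item For fixed $k$, our curves can be taken to be twists of the Frobenius pullbacks $C^{(p^e)}$ of a single curve $C$. The bound in~\ref{main:many} is then linear in the height of the moduli point of $X$.
\item Which primary parts of the Brauer group can obstruct on a curve was studied by Creutz, Viray, and Voloch~\cite{CVV}. On our curves, neither the $p$-primary part nor the prime-to-$p$ part obstructs alone.
\item We do not prove the analogous statement over number fields: the argument uses purely inseparable points and Jacobians of $p$-rank $0$. The genus $g$ that we obtain is large, and we do not know whether $g=2$ is possible.
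\end{enumerate}
\end{remarks}

\subsection{Outline}
Our curve $X$ has no $k$-point, but it has a point $z$ over $k^{1/p}$. Any adelic point close to $z$ is orthogonal to all classes of order prime to $p$. We then move such an adelic point within its residue disks to make it orthogonal to a given finite $p$-group. The tool for this is Proposition~\ref{prop:local}, which says that the values of characters of large conductor can be prescribed freely without disturbing those of small conductor. We prove it in Section~\ref{sec:local}, using a combinatorial lemma from Section~\ref{sec:Warning}. In Section~\ref{sec:criterion} we show that characters of small conductor do no harm if $X$ has $p$-rank $0$ and is defined over $k^{p^e}$. Section~\ref{sec:covers} constructs suitable curves of $p$-rank $0$. Finally, Section~\ref{sec:twists} twists them so that they acquire a point over $k^{1/p}$ but none over $k$.

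\section{Notation}

Curves are smooth, projective, and geometrically integral, and $J$ denotes the Jacobian of $X$. A curve in characteristic $p$ has \defi{$p$-rank $0$} if its Jacobian has no geometric point of order $p$. Equivalently, the Cartier operator on its regular differentials is nilpotent. This property passes to the special fiber of a smooth proper model.

Let $k$ be a global field of characteristic $p$, with completions $k_v$ and residue fields $\F_v$. If $k'/k$ is finite and purely inseparable, then each place $v$ has a unique extension to $k'$, which we also call $v$. It has residue field $\F_v$ and ramification index $[k':k]$.

For a curve $X$ over $k$ and $\alpha\in\Br X$, the map $x\mapsto\inv_v x^*\alpha$ on $X(k_v)$ extends to a homomorphism
\[
\langle\,\cdot\,,\alpha\rangle_v\colon\Pic X_{k_v}\longrightarrow\Q/\Z;
\]
see \cite[\S6.4]{CTS}. We write $\langle x,\alpha\rangle=\sum_v\langle x_v,\alpha\rangle_v$ for $x=(x_v)\in X(\A_k)$. For a divisor $H$ on $X$, global reciprocity gives $\sum_v\langle H,\alpha\rangle_v=0$.

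If $X(k_v)\neq\emptyset$, then $\Pic^0X_{k_v}=J(k_v)$, and $\langle\,\cdot\,,\alpha\rangle_v$ has open kernel on $J(k_v)$. Indeed, it is locally constant on $X(k_v)$. If $g$ is the genus, then for general $a_1,\dots,a_g\in X(k_v)$ the map $X^g\to J$ sending $(x_i)$ to $\sum(x_i-a_i)$ is \'etale at $(a_i)$, hence a local homeomorphism on $k_v$-points.

\section{Zeros of polynomial maps to finite \texorpdfstring{$p$}{p}-groups}\label{sec:Warning}

We need a variant of Warning's lower bound for the number of zeros of a polynomial system~\cite{War}. The proof is the group ring argument of Olson~\cite{Ols}.

\begin{lemma}\label{lem:Warning}
Let $G$ be an abelian group that is killed by $p^b$ and generated by $N$ elements. Let $I$ be a set of size $l$. For $T\subset I$, let $\sigma_T\in G$, and assume that $\sigma_T=0$ if $T=\emptyset$ or $\#T>s$. Then
\[
\#\Bigl\{S\subset I:\sum_{T\subset S}\sigma_T=0\Bigr\}\ \ge\ 2^{\,l-sNp^b}.
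\]
\end{lemma}

\begin{proof}
The augmentation ideal of $\F_p[G]$ is generated by $N$ elements whose $p^b$th powers vanish, so its $(Np^b)$th power is $0$. Hence the polynomial
\[
\prod_{T\subset I}\Bigl(1+([\sigma_T]-1)\prod_{i\in T}Z_i\Bigr)\in\F_p[G][Z_i:i\in I]
\]
has degree at most $sNp^b$. Its value at the indicator vector of $S$ is $[\sum_{T\subset S}\sigma_T]$. Take the coefficient of $[0]$ and reduce modulo the relations $Z_i^2=Z_i$. The result is a multilinear polynomial over $\F_p$, of degree at most $sNp^b$, that is nonzero exactly at the sets $S$ being counted. It is not the zero polynomial, because $S=\emptyset$ is counted.

Choose a monomial of largest degree in it. However we assign values in $\{0,1\}$ to the variables outside this monomial, we are left with a nonzero multilinear polynomial in the remaining variables. That polynomial is nonzero at some $\{0,1\}$-point.
\end{proof}

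\section{Characters with prescribed values on a residue disk}\label{sec:local}

Let $\OO=\kappa[[\varpi]]$, where $\kappa$ is a finite field of characteristic $p$, and let $v$ be its valuation. Let $\mathcal X$ be a smooth proper model over $\OO$ of a curve of genus $g\ge2$, let $\mathcal J$ be its Jacobian, and let $a\in\mathcal X(\OO)$. For $n\ge1$, put
\[
U_n=\ker\bigl(\mathcal J(\OO)\to\mathcal J(\OO/\varpi^n)\bigr).
\]
The \defi{conductor} $n(\chi)$ of a homomorphism $\chi\colon U_1\to\Q/\Z$ with open kernel is the least $n\geq 1$ such that $\chi(U_n)=0$. If $A$ is a group of such characters, then $A_n$ denotes its subgroup of characters of conductor at most $n$.

\begin{proposition}\label{prop:local}
There is a constant $c=c(p,g)>0$ with the following property. Let $Q$ be a positive integer, and let $A$ be a finite $p$-group of characters of $U_1$ with open kernel, generated by at most $cQ$ elements. Let $\theta\colon A\to\Q/\Z$ be a homomorphism that vanishes on $A_Q$. Then there is $x\in\mathcal X(\OO)$ with $x\equiv a\pmod\varpi$ such that $\chi(x-a)=\theta(\chi)$ for all $\chi\in A$.
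\end{proposition}

The variation of wild Brauer classes on disks has been studied in~\cite{BN,LS}. What we need is uniformity: the constant $c$ does not depend on $\kappa$, on $\mathcal X$, on the disk, or on the orders and conductors of the characters.

\subsection{The Abel--Jacobi map in coordinates}
Choose coordinates on the formal group of $\mathcal J$. They identify $U_n$ with the set $(\varpi^n\OO)^g$. If $i\le n\le2i$, they identify the group $U_i/U_n$ with the additive group $(\varpi^i\OO/\varpi^n\OO)^g$. In particular,
\begin{equation}\label{eq:exponent}
p^rU_i\subset U_{2^ri}\qquad\text{for all $r\ge0$ and $i\ge1$.}
\end{equation}
A parameter $t$ along $a$ identifies the residue disk of $a$ with $\varpi\OO$. The map $x\mapsto x-a$ becomes a map $\phi\colon\varpi\OO\to U_1$ given by $g$ power series over $\OO$. Sums of values of $\phi$ are taken in the group $U_1$. Call $w\in\OO^g$ \defi{primitive} if it is nonzero modulo $\varpi$.

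\begin{lemma}\label{lem:formal}\hfill
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{formal:diff} If $s\geq1$ and $t_1,\dots,t_s\in\varpi^l\OO$, then
$\sum_{S\subset\{1,\dots,s\}}(-1)^{s-\#S}\phi\bigl(\sum_{i\in S}t_i\bigr)\in U_{sl}$.
\item\label{formal:gamma} There is $\gamma(t)\in\OO[[t]]^g$ such that the coordinate vector of $\phi(t+u)-\phi(t)$ is congruent to $u\gamma(t)$ modulo $u^2\OO[[t,u]]^g$.
\item\label{formal:zeros} If $w\in\OO^g$ is primitive and $r\ge1$, then $\{t\in\varpi\OO:v(w\cdot\gamma(t))\ge2gr\}$ is contained in a union of at most $2g$ cosets of $\varpi^r\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of the sum in~\ref{formal:diff} are power series over $\OO$ in $t_1,\dots,t_s$. They vanish when any one $t_i$ is $0$, so they are divisible by $t_1\cdots t_s$. Part~\ref{formal:gamma} holds because $\phi(t+u)-\phi(t)$ vanishes at $u=0$.

The entries of $\gamma(t)\,dt$ are the pullbacks of a basis of invariant differentials on $\mathcal J$. Hence the reduction of $w\cdot\gamma(t)\,dt$ is a nonzero regular differential on the special fiber, and it vanishes to order at most $2g-2$ at $t=0$. By Weierstrass preparation, $w\cdot\gamma(t)$ is a unit times a monic polynomial of degree at most $2g-2$. If $v(w\cdot\gamma(t))\ge2gr$, then $v(t-\rho)\ge r$ for some root $\rho$ of this polynomial. Each root accounts for at most one coset, which proves~\ref{formal:zeros}.
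\end{proof}

Put $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. The next lemma is the usual principle of stationary phase.

\begin{lemma}\label{lem:phase}
Let $\chi$ have conductor $n\ge2$. There is a primitive $w_\chi\in\OO^g$, depending only on the restriction of $\chi$ to $U_{\lceil n/2\rceil}$, with the following property. If $t\in\varpi\OO$ and $v(w_\chi\cdot\gamma(t))<\lfloor n/2\rfloor$, then $\ee\circ\chi\circ\phi$ has average $0$ on $t+\varpi^{\lceil n/2\rceil}\OO$.
\end{lemma}

\begin{proof}
Fix an additive character $\psi$ of $\kappa((\varpi))$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$. On $U_{\lceil n/2\rceil}/U_n$ we can write $\chi(Z)=\psi(\varpi^{-n}w_\chi\cdot Z)$ with $w_\chi\in\OO^g$. This vector is primitive because $\chi(U_{n-1})\ne0$. For $u\in\varpi^{\lceil n/2\rceil}\OO$, Lemma~\ref{lem:formal}\ref{formal:gamma} gives
\[
\chi(\phi(t+u))=\chi(\phi(t))+\psi\bigl(\varpi^{-n}u\;w_\chi\cdot\gamma(t)\bigr).
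\]
Under the hypothesis, the last term is a nontrivial character of $u$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
We may assume that $A\neq0$. Let $A$ be generated by $N$ elements, where $1\le N\le cQ$. Every subquotient of $A$ is then generated by $N$ elements. Let $b$ be the least integer with $2^b\ge8g$, and put
\[
l=\lfloor Q/8g\rfloor,\qquad j=4gl.
\]
If $c$ is small enough in terms of $p$ and $g$, then $l/N$ is so large that
\begin{equation}\label{eq:large}
2^{\,l-8gNp^b}>2g\,p^{bN}
\qquad\text{and}\qquad
\sum_{i\ge b}2g\,p^{(i+1)N}\,2^{-2^{i-1}l}<1.
\end{equation}
Since $2j\le Q$, the homomorphism $\theta$ vanishes on $A_{2j}$.

\medskip
\emph{Step 1: There is $t_0\in\varpi\OO$ such that}
\begin{align}
\chi(\phi(t_0))&=0&&\text{for all }\chi\in A_{2j},\label{eq:shallow}\\
v(w_\chi\cdot\gamma(t_0))&<j&&\text{for all }\chi\in A\text{ with }2j<n(\chi)\le2^bj.\label{eq:middle}
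\end{align}

Let $I=\{l,\dots,2l-1\}$, and put $t_S=\sum_{i\in S}\varpi^i$ for $S\subset I$. Let $G$ be the quotient of $U_l$ by the common kernel of the characters in $A_{2j}$. It is dual to a quotient of $A_{2j}$, so it is generated by $N$ elements. It is killed by $p^b$, by~\eqref{eq:exponent}. By M\"obius inversion,
\[
\phi(t_S)=\sum_{T\subset S}\sigma_T,\qquad\text{where}\quad\sigma_T=\sum_{S'\subset T}(-1)^{\#T-\#S'}\phi(t_{S'}).
\]
We have $\sigma_\emptyset=0$. If $\#T\ge8g$, then $\sigma_T\in U_{2j}$ by Lemma~\ref{lem:formal}\ref{formal:diff}, so $\sigma_T$ maps to $0$ in $G$. By Lemma~\ref{lem:Warning}, at least $2^{l-8gNp^b}$ of the elements $t_S$ satisfy~\eqref{eq:shallow}.

By~\eqref{eq:exponent}, the characters in $A_{2^bj}$ have at most $p^{bN}$ distinct restrictions to $U_j$. So at most $p^{bN}$ vectors $w_\chi$ occur in~\eqref{eq:middle}. By Lemma~\ref{lem:formal}\ref{formal:zeros} with $r=2l$, the elements violating~\eqref{eq:middle} lie in at most $2g\,p^{bN}$ cosets of $\varpi^{2l}\OO$. The $t_S$ are distinct modulo $\varpi^{2l}$, so by~\eqref{eq:large} some $t_S$ satisfies both conditions.

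\medskip
\emph{Step 2: The disk $D=t_0+\varpi^j\OO$ contains a solution.}

Let $\mu$ be the Haar probability measure on $D$, and put $M(\chi)=\int_D\ee(\chi(\phi(t)))\,d\mu$. We consider three ranges for the conductor $n$ of $\chi\in A$.

Suppose that $n\le2j$. By~\eqref{eq:shallow} and Lemma~\ref{lem:formal}\ref{formal:gamma}, the map $u\mapsto\chi(\phi(t_0+u))$ is a homomorphism on $\varpi^j\OO$, and it is zero if $n\le j$. So $M(\chi)\in\{0,1\}$, with $M(\chi)=1$ for $\chi\in A_j$.

Suppose that $2j<n\le2^bj$. By~\eqref{eq:middle}, we have $v(w_\chi\cdot\gamma(t))<j\le\lfloor n/2\rfloor$ for all $t\in D$. So $M(\chi)=0$ by Lemma~\ref{lem:phase}.

Suppose that $2^ij<n\le2^{i+1}j$ with $i\ge b$. Then $\lfloor n/2\rfloor\ge2g\cdot2^il$. By Lemma~\ref{lem:phase} and Lemma~\ref{lem:formal}\ref{formal:zeros},
\[
|M(\chi)|\le\mu\{t\in D:v(w_\chi\cdot\gamma(t))\ge2g\cdot2^il\}\le2g\,(\#\kappa)^{\,j-2^il}\le2g\,2^{-2^{i-1}l}.
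\]
There are at most $p^{(i+1)N}\,\#A_j$ characters in this range, because $A_{2^{i+1}j}/A_j$ is killed by $p^{i+1}$.

Let $D_\theta$ be the set of $t\in D$ such that $\chi(\phi(t))=\theta(\chi)$ for all $\chi\in A$. Since $\theta$ vanishes on $A_{2j}$, orthogonality of characters gives
\[
\#A\cdot\mu(D_\theta)=\sum_{\chi\in A}\ee(-\theta(\chi))M(\chi)
\ \ge\ \#A_j\Bigl(1-\sum_{i\ge b}2g\,p^{(i+1)N}\,2^{-2^{i-1}l}\Bigr).
\]
This is positive by~\eqref{eq:large}, so $D_\theta\ne\emptyset$.\qed

\section{A criterion for small subgroups not to obstruct}\label{sec:criterion}

\begin{theorem}\label{thm:criterion}
Let $k$ be a global field of characteristic $p$, let $e\ge0$, and let $F=k^{p^e}$. Let $X_0$ be a curve of genus $g\ge2$ over $F$, and let $X=X_0\times_Fk$. Assume the following.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{crit:rank} The curve $X_0$ has $p$-rank $0$.
\item\label{crit:H} There is a divisor $H$ on $X_0$ whose degree $m$ is prime to $p$.
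\item\label{crit:z} There is a point $z\in X(K)$ for some finite purely inseparable extension $K/k$.
\item\label{crit:bad} For each place $v$ of bad reduction for $X_0$, there is $a_v\in X(k_v)$ such that $ma_v$ is linearly equivalent to $H$, and $p^n(a_v-z)\to0$ in $J(K_v)$ as $n\to\infty$.
\end{enumerate}
Then $X(\A_k)^B\ne\emptyset$ for every subgroup $B\subset\Br X$ whose $p$-primary part $B_p$ is generated by at most $c(p,g)\,p^e$ elements.
\end{theorem}

\begin{proof}
For each place $v$ of good reduction for $X_0$, the point $z$ reduces to an $\F_v$-point. Let $D_v\subset X(k_v)$ be the residue disk above this point. By Hensel's lemma we may choose
\[
a_v\in D_v\cap X_0(F_v).
\]
For each bad place $v$, put $D_v=\{a_v\}$. Let $a=(a_v)$. Since $\Br X$ is torsion, it suffices to prove the following two claims.

\medskip
\emph{Claim 1: Every $x\in\prod_vD_v$ is orthogonal to every $\alpha\in\Br X$ of order prime to $p$.}

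\emph{Proof}: For every $v$ we have $p^n(x_v-z)\to0$ in $J(K_v)$. At good places this follows from~\eqref{eq:exponent}, and at bad places it is part of~\ref{crit:bad}. Pairing with $\alpha_K$ is a character of $J(K_v)$ that has open kernel and order prime to $p$, so it vanishes on $x_v-z$. Computing over $K$, we obtain
\[
[K:k]\,\langle x,\alpha\rangle=\langle x,\alpha_K\rangle=\langle z,\alpha_K\rangle=0.
\]
Since $[K:k]$ is a power of $p$, the claim follows.

\medskip
\emph{Claim 2: Some $x\in\prod_vD_v$ is orthogonal to $B_p$.}

\emph{Proof}: Put $Q=p^e$. For good $v$, let $U_{n,v}\subset J(k_v)$ be the groups of Section~\ref{sec:local}, and define
\[
B(v)=\{\alpha\in B_p:\langle U_{Q,v},\alpha\rangle_v=0\}.
\]
The class $ma_v-H$ is defined over $F_v$. Its multiple by $\#J(\F_v)$ is therefore congruent to $0$ modulo a uniformizer of $F_v$. Such a uniformizer has valuation $Q$ in $k_v$, so this multiple lies in $U_{Q,v}$. By~\ref{crit:rank}, the integer $\#J(\F_v)$ is prime to $p$. Hence $\langle ma_v-H,\alpha\rangle_v=0$ for all $\alpha\in B(v)$. At bad places, the class $ma_v-H$ is itself $0$. So if $\alpha$ lies in $B(v)$ for every good $v$, then
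\[
m\langle a,\alpha\rangle=\sum_v\langle ma_v-H,\alpha\rangle_v=0,
\]
and therefore $\langle a,\alpha\rangle=0$.

Thus the character $\langle a,\cdot\,\rangle$ of the finite group $B_p$ vanishes on $\bigcap_vB(v)$. By duality, we can write
\[
-\langle a,\cdot\,\rangle=\sum_{v\in V}\theta_v,
\]
where $V$ is a finite set of good places and $\theta_v\colon B_p\to\Q/\Z$ vanishes on $B(v)$.

For $v\in V$, let $A$ be the image of $B_p$ in $\Hom(U_{1,v},\Q/\Z)$. The preimage of $A_Q$ in $B_p$ is $B(v)$, so $\theta_v$ factors through $A/A_Q$. Proposition~\ref{prop:local} gives $x_v\in D_v$ such that $\langle x_v-a_v,\alpha\rangle_v=\theta_v(\alpha)$ for all $\alpha\in B_p$. Put $x_v=a_v$ for $v\notin V$. Then $\langle x,B_p\rangle=0$.
\end{proof}

\section{Cyclic covers of \texorpdfstring{$p$}{p}-rank zero}\label{sec:covers}

For the rest of the paper, put $R=1001$. We have not tried to optimize this or any other constant.

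\begin{proposition}\label{prop:curve}
For every prime $p$ there is a prime $m>100$, different from $p$, with the following property. Over every global field $F$ of characteristic $p$ there is a rational function
\[
f(x)=\prod_{i=1}^R(x-\beta_i)^{n_i}\in F(x),
\]
with distinct $\beta_i\in F^{\sep}\smallsetminus F$ and with integers $n_i$ that are prime to $m$ and have sum $0$, such that:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{curve:local} every completion $F_v$ contains some $\beta_i$;
\item\label{curve:cross} the cross-ratio $\frac{(\beta_4-\beta_1)(\beta_3-\beta_2)}{(\beta_4-\beta_2)(\beta_3-\beta_1)}$ is not a $p$th power in $F^{\sep}$;
\item\label{curve:exp} for each $i$, there are at most three indices $j$ such that $\mu n_i\equiv\mu'n_j\pmod m$ for some integers $1\le\mu,\mu'\le100$; and
\item\label{curve:rank} the curve $C\colon y^m=f(x)$ is nonisotrivial, has genus $(m-1)(R-2)/2$, and has $p$-rank~$0$.
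\end{enumerate}
\end{proposition}

We force the $p$-rank to vanish by means of the standard bound in terms of eigenspaces of differentials; see~\cite{Bou}.

\begin{proof}
\emph{The exponents.} Put $d_1=\dots=d_{499}=2$ and $d_{500}=3$, so that $\sum d_\nu=R$. Consider integer vectors $(r_\nu)$ with
\[
r_\nu\equiv1\pmod R\qquad\text{and}\qquad\sum d_\nu r_\nu=0.
\]
These exist because the $d_\nu$ have no common factor, and they are Zariski dense in the hyperplane $\sum d_\nu r_\nu=0$. Choose one such that $\mu r_\nu\ne\mu'r_{\nu'}$ whenever $\nu\ne\nu'$ and $1\le\mu,\mu'\le100$.

Write $\{\cdot\}$ for the fractional part. The function $\tau\mapsto\sum d_\nu\{r_\nu\tau\}$ takes integer values. At $\tau=1/R$ it is continuous and has value $1$. So it equals $1$ on a nonempty open interval $I\subset(0,1)$.

\medskip
\emph{The prime $m$.} Erd\H os and Murty~\cite{EM} proved that for any function $\epsilon(m)\to0$, the order of $p$ modulo $m$ is at least $m^{1/2+\epsilon(m)}$ for a set of primes $m$ of density $1$. Take $\epsilon(m)=(\log m)^{-1/2}$. By the P\'olya--Vinogradov inequality, the number of integers $b$ with $b/m\in I$ that lie in a given coset of $\langle p\rangle\subset\F_m^\times$ is
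\[
|I|\cdot\#\langle p\rangle+O(\sqrt m\log m).
\]
Hence there are infinitely many primes $m$ for which every coset contains such a $b$. Fix one with $m>\max(p,\,200\max_\nu|r_\nu|)$.

\medskip
\emph{The branch points.} Let $F'$ be the quadratic constant field extension of $F$. There is a separable quadratic extension $F''/F$ that is ramified somewhere, but only at places of even degree. If $p=2$, take the Artin--Schreier extension defined by a function whose only pole is at a place of even degree and has odd order. If $p\ne2$, choose two places of even degree with the same image in the finite group $(\Pic F)/2$, where $\Pic F$ is the divisor class group. Then adjoin the square root of a function that has odd valuation exactly at these two places.

Places of even degree split in $F'$, so every decomposition group of the biquadratic extension $F'F''/F$ is cyclic. Hence every place splits in one of its three quadratic subfields. Let $f_1,f_2,f_3$ be monic quadratic polynomials defining these subfields.

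Let $\beta_1,\beta_2$ be the roots of $f_1$, and let $\beta_3$ be a root of $f_2$. Choose a place of $F$, unramified in $F'F''$, above which $\beta_1,\beta_2,\beta_3$ are integral and pairwise incongruent. Let $\varpi\in F$ be a uniformizer there. Put $f_4(x)=f_1(x-\varpi)$ and $\beta_4=\beta_1+\varpi$. The cross-ratio in~\ref{curve:cross} has valuation $1$ at a place of $F'F''$, so it is not a $p$th power in any separable extension.

Extend $f_1,\dots,f_4$ to a list of distinct monic separable irreducible polynomials $f_1,\dots,f_{500}$ with $\deg f_\nu=d_\nu$, and put $f=\prod f_\nu^{r_\nu}$. Then \ref{curve:local} and~\ref{curve:cross} hold. Because $m$ is large, a congruence as in~\ref{curve:exp} is an equality. It forces $\beta_i$ and $\beta_j$ to be roots of the same $f_\nu$, which proves~\ref{curve:exp}.

\medskip
\emph{The curve.} The map $x\colon C\to\PP^1$ is totally ramified above the $\beta_i$ and unramified elsewhere, which gives the genus. Suppose that $C_{\overline F}$ descends to $\overline\F_p$. Then so do its automorphisms, and hence so does this cover, up to a change of coordinate on $\PP^1$. This contradicts~\ref{curve:cross}.

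The space of regular differentials on $C_{\overline F}$ is $\bigoplus_{b\in\F_m^\times}V_b$, where $V_b$ consists of those lying in $y^{-b}\,\overline F(x)\,dx$. Explicitly, $V_b$ consists of the forms
\[
s(x)\,y^{-b}\prod_i(x-\beta_i)^{\lfloor bn_i/m\rfloor}\,dx,
\]
where $s$ is a polynomial of degree at most $\sum_i\{bn_i/m\}-2$. So $V_b=0$ whenever $b/m\in I$. The Cartier operator maps $V_{pb}$ into $V_b$, and each coset of $\langle p\rangle$ contains some $b$ with $V_b=0$. Hence the Cartier operator is nilpotent.
\end{proof}

\section{Twists with an inseparable point but no rational point}\label{sec:twists}

In this section we deduce Theorem~\ref{thm:Main} from the following theorem, which we then prove. Let $m$ be the prime given by Proposition~\ref{prop:curve}, and put $g=(m-1)(R-2)/2$. Both depend only on $p$.

\begin{theorem}\label{thm:twist}
Let $k$ be a global field of characteristic $p$, and let $e\ge0$. There is a nonisotrivial curve $X_0$ of genus $g$ over $F=k^{p^e}$, with a divisor $H$ of degree $m$, such that
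\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{twist:none} $X_0(k)=\emptyset$;
\item\label{twist:crit} the hypotheses of Theorem~\ref{thm:criterion} hold with $K=k^{1/p}$; and
\item\label{twist:branch} for every place $v$, there is $P_v\in X_0(F_v)$ with $mP_v$ linearly equivalent to $H$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $X=X_0\times_Fk$, and let $c=c(p,g)$. Part~\ref{main:empty} follows from $X(k)=\emptyset$ and~\eqref{eq:CV}. Part~\ref{main:many} is Theorem~\ref{thm:criterion}, and it implies~\ref{main:primary} for $\ell\ne p$. Finally, the adelic point $P=(P_v)$ satisfies $m\langle P,\alpha\rangle=\sum_v\langle H,\alpha\rangle_v=0$ for all $\alpha\in\Br X$. So $P$ is orthogonal to the $p$-primary subgroup.
\end{proof}

From now on, fix $k$ and $e$, and put $F=k^{p^e}$ and $K=k^{1/p}$. Fix $f\in F(x)$ and $C$ as in Proposition~\ref{prop:curve}. No $\beta_i$ lies in $K$, and $f(\infty)=1$, so $f$ maps $\PP^1(K)$ into $K^\times$. The curve $X_0$ will be the twist of $C$ that has a $K$-point with $x$-coordinate $\xi$, for a suitable $\xi\in K$.

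\subsection{Thin sets}
Call a subset of $K$ \defi{thin} if it is contained in a finite union of finite sets and sets of the form
\[
\{\xi\in K:P(\xi,U)\text{ has a root in }K\},
\]
where $P\in K[T,U]$ is irreducible and has degree at least $2$ in $U$. We allow $P$ to be inseparable, so $k=K^p$ is thin. Hilbert's irreducibility theorem for global fields says that $K$ is not thin~\cite[Theorem~13.4.2]{FJ}.

\begin{lemma}\label{lem:thin}
Let $S$ be a finite set of places, and let $\Omega\subset\prod_{v\in S}\PP^1(K_v)$ be a nonempty open set. Then $K\cap\Omega$ is not thin.
\end{lemma}

\begin{proof}
The group $\PGL_2(K)$ is dense in $\prod_{v\in S}\PGL_2(K_v)$. By compactness, finitely many $\PGL_2(K)$-translates of $\Omega$ cover $\prod_{v\in S}\PP^1(K_v)$. Translates of thin sets are thin once $\infty$ is discarded. So if $K\cap\Omega$ were thin, then $K$ would be too.
\end{proof}

\subsection{Most twists have no rational point}

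\begin{proposition}\label{prop:thin}
The set of $\xi\in K$ such that $f(x)/f(\xi)\in K^{\times m}$ for some $x\in\PP^1(k)$ is thin.
\end{proposition}

The argument is modeled on the shared-value theorems of Nevanlinna theory. We show that $x$ and $\xi$ take branch values simultaneously so often that they satisfy one of finitely many algebraic relations.

\begin{proof}
Since $m$ is prime, $U^m-\varphi(T)$ is irreducible over $K(T)$ unless $\varphi$ is an $m$th power. Therefore
\begin{equation}\label{eq:powers}
\{\xi\in K:\varphi(\xi)\in K^{\times m}\}\text{ is thin for every }\varphi\in K(T)^\times\smallsetminus K(T)^{\times m}.
\end{equation}
This disposes of $x=\infty$. Since $k$ is thin, it remains to consider pairs with $\xi\in K\smallsetminus K^p$, $x\in K^p$, and $f(x)/f(\xi)\in K^{\times m}$.

Let $L=\overline\F_pF(\beta_1,\dots,\beta_R)$ and $E=LK=L^{1/p^{e+1}}$. Then $E$ is separable over $K$, and it is the function field of a curve $Y$ over $\overline\F_p$. For $u\in E$, let $h(u)$ be the number of poles of $u$ on $Y$, counted with multiplicity. Put $n=h(\xi)$. All $O(1)$ terms below are independent of $\xi$ and $x$.

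Let $s\le e+1$ be the largest integer such that $x\in K^{p^s}$; thus $s\ge1$. Put
\[
u=x^{1/p^s}\in K,\qquad\delta_j=\beta_j^{1/p^s}\in E.
\]
Let $\Sigma\subset Y$ be the finite set of points at which some $\beta_i$ has a pole or two of the $\beta_i$ agree. At a point $\frakp\notin\Sigma$, say that $\xi$ \defi{meets $\beta_i$ with order $\mu$} if $\ord_\frakp(\xi-\beta_i)=\mu\ge1$. This happens for at most one $i$. We use the same words for $u$ and the $\delta_j$.

If $\xi$ meets $\beta_i$ with order $\mu$, then $\ord_\frakp f(\xi)=\mu n_i$. If $\xi$ meets no $\beta_i$, then $\ord_\frakp f(\xi)=0$; at poles of $\xi$ this uses $\sum n_i=0$. Likewise, $\ord_\frakp f(x)=p^s\mu n_j$ if $u$ meets $\delta_j$ with order $\mu$, and $\ord_\frakp f(x)=0$ if $u$ meets no $\delta_j$. By hypothesis,
\begin{equation}\label{eq:match}
\ord_\frakp f(\xi)\equiv\ord_\frakp f(x)\pmod m.
\end{equation}
Define
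\[
\mathcal P_s=\{(i,j):n_i\equiv p^s\mu n_j\pmod m\text{ for some }1\le\mu\le100\}.
\]
By Proposition~\ref{prop:curve}\ref{curve:exp}, each $i$ is the first entry of at most three pairs in $\mathcal P_s$, and each $j$ is the second entry of at most three.

\medskip
\emph{Step 1: The function $\xi$ usually meets the $\beta_i$ with order $1$.}

Let $W_1$ be the set of $\frakp\notin\Sigma$ at which $\xi$ meets some $\beta_i$ with order $1$. Let $W_2$ be the set at which it does so with order at least $2$. We have $d\xi\ne0$ and $d\beta_i=0$ in $E$. So a zero of $\xi-\beta_i$ of order $\mu$ is a zero of $d\xi$ of order at least $\mu-1$. The differential $d\xi$ has at most $2n+O(1)$ zeros. At each point of $\Sigma$, all but the largest of the orders $\ord_\frakp(\xi-\beta_i)$ are bounded above. Hence
\[
\sum_i\sum_{\frakp\in Y}\max\bigl(\ord_\frakp(\xi-\beta_i)-1,\,0\bigr)\le2n+O(1).
\]
Each $\xi-\beta_i$ has $n+O(1)$ zeros, counted with multiplicity, so
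\begin{equation}\label{eq:W}
\#W_1\ge(R-4)n-O(1),\qquad\#W_2\le2n+O(1).
\end{equation}

\emph{Step 2: We have $h(u)\le12n+O(1)$.}

For $r\in\{3,4\}$, put
\[
\lambda_r=\frac{(u-\delta_1)(\delta_r-\delta_2)}{(u-\delta_2)(\delta_r-\delta_1)}.
\]
If $s\le e$, then the $\delta_j$ lie in $E^p$ and $u$ does not, so $\lambda_3\notin E^p$. If $s=e+1$, then $\lambda_3/\lambda_4\notin E^p$ by Proposition~\ref{prop:curve}\ref{curve:cross}. In either case, some $\lambda_r$ defines a separable map $Y\to\PP^1$, of degree $h(u)+O(1)$. The Riemann--Hurwitz formula gives
\[
h(u)\le\#\lambda_r^{-1}\{0,1,\infty\}+O(1).
\]

At each point of $\lambda_r^{-1}\{0,1,\infty\}$ outside $\Sigma$, the function $u$ meets $\delta_j$ for some $j\in\{1,2,r\}$. The order exceeds $100$ at no more than $3h(u)/100+O(1)$ of these points. At the others, $\ord_\frakp f(x)$ is prime to $m$. By~\eqref{eq:match}, either $\frakp\in W_2$, or $\xi$ meets some $\beta_i$ with $(i,j)\in\mathcal P_s$. At most nine indices $i$ arise in this way. Therefore
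\[
h(u)\le\tfrac3{100}h(u)+2n+9n+O(1),
\]
which proves the bound.

\medskip
\emph{Step 3: The pair $(\xi,u)$ satisfies a fixed polynomial equation.}

At each point of $W_1$, the function $u$ meets some $\delta_j$, by~\eqref{eq:match}. By Step~2, the order exceeds $100$ at no more than $12Rn/100+O(1)$ of these points. So by~\eqref{eq:W} and~\eqref{eq:match}, there are at least $876n-O(1)$ points at which $\xi$ meets $\beta_i$ and $u$ meets $\delta_j$ for some $(i,j)\in\mathcal P_s$.

Since $\#\mathcal P_s\le3R<55^2$, there is a nonzero $P_s\in E[T,U]$, of degree at most $54$ in each variable, such that $P_s(\beta_i,\delta_j)=0$ for all $(i,j)\in\mathcal P_s$. We choose it to depend only on $s$. The function $P_s(\xi,u)$ vanishes at all the points just counted, except possibly at poles of the coefficients of $P_s$. On the other hand,
\[
h(P_s(\xi,u))\le54\,(n+h(u))+O(1)\le702n+O(1).
\]
So either $P_s(\xi,u)=0$, or $n$ is bounded. Only finitely many $\xi\in K$ have bounded height.

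\medskip
\emph{Step 4: Conclusion.}

Write $P_s$ in terms of a $K$-basis of $E$, take a nonzero component, and factor it over $K$. We find that, apart from finitely many values of $\xi$, the pair $(\xi,u)$ is a zero of one of finitely many irreducible polynomials $P\in K[T,U]$. Those of degree $0$ in $U$ allow only finitely many $\xi$. Those of degree at least $2$ in $U$ allow only a thin set.

Suppose that $P$ has degree $1$ in $U$. Apart from finitely many $\xi$, we then have $u=\rho(\xi)$ for a fixed $\rho\in K(T)$. By~\eqref{eq:powers}, it suffices to show that $f(\rho(T)^{p^s})/f(T)$ is not an $m$th power in $K(T)$. Suppose that it equals $w(T)^m$. Then $\rho$ is nonconstant, and
\[
(x,y)\longmapsto\bigl(\rho(x)^{p^s},\,w(x)\,y\bigr)
\]
is an inseparable map $C_K\to C_K$. It factors through a separable map $C_K^{(p^i)}\to C_K$ for some $i\ge1$. That map is an isomorphism, because both curves have the same genus $g\ge2$. So the moduli point of $C$ is fixed by a power of Frobenius, and $C$ is isotrivial. This contradicts Proposition~\ref{prop:curve}\ref{curve:rank}.
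\end{proof}

\subsection{Proof of Theorem~\ref{thm:twist}}
Let $S$ be the finite set of places of $F$ above which the $\beta_i$ fail to be integral and pairwise incongruent. For $v\notin S$, the tame cover $C\to\PP^1$ has good reduction, and its special fiber has exactly one point above the reduction of each $\beta_i$.

For each $v\in S$, choose a branch point $\beta_{i(v)}\in F_v$, using Proposition~\ref{prop:curve}\ref{curve:local}. Since $K_v^\times/K_v^{\times m}$ is finite, there is a finite extension $M_v/K_v$ in which every element of $K_v$ is an $m$th power. The group of $M_v$-points of the Jacobian of $C$ has an open pro-$p$ subgroup. The proper map $C\to\PP^1$ has only one point above $\beta_{i(v)}$. Hence $\beta_{i(v)}$ has an open neighborhood $\Omega_v\subset\PP^1(K_v)$ such that the difference of any two points of $C(M_v)$ above $\Omega_v$ lies in this pro-$p$ subgroup.

By Lemma~\ref{lem:thin}, we may choose $\xi\in K\cap\prod_{v\in S}\Omega_v$ outside the thin set of Proposition~\ref{prop:thin}. Let $q$ be a power of $p$ with $q\ge p^{e+1}$ and $q\equiv1\pmod m$. Then $d=f(\xi)^q$ lies in $F^\times$, and $d/f(\xi)\in K^{\times m}$. Define
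\[
X_0\colon\ d\,y^m=f(x),\qquad z=\bigl(\xi,\,f(\xi)^{(1-q)/m}\bigr)\in X_0(K),
\]
and let $H$ be the divisor of poles of $x$, which has degree $m$. Over any field containing $d^{1/m}$, the curves $X_0$ and $C$ are isomorphic as covers of $\PP^1$. In particular, $X_0$ is nonisotrivial of genus $g$ and $p$-rank $0$.

The $x$-coordinate of a $k$-point of $X_0$ would satisfy $f(x)/d\in k^{\times m}$, and hence $f(x)/f(\xi)\in K^{\times m}$. This is excluded by the choice of $\xi$, so~\ref{twist:none} holds.

If $\beta_i\in F_v$, then the unique point $P_v$ of $X_0$ above $\beta_i$ is defined over $F_v$, and $x-\beta_i$ has divisor $mP_v-H$. So~\ref{twist:branch} follows from Proposition~\ref{prop:curve}\ref{curve:local}.

For~\ref{twist:crit}, it remains to check hypothesis~\ref{crit:bad} of Theorem~\ref{thm:criterion}. The convergence required there can be tested over any finite extension of $K_v$. Let $v$ be a place of bad reduction for $X_0$.

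\emph{Case 1: $v\in S$.} Let $a_v$ be the point above $\beta_{i(v)}$. Since $\xi\in\Omega_v$, the class $a_v-z$ lies in a pro-$p$ subgroup of $J(M_v)$.

\emph{Case 2: $v\notin S$.} Then $v(d)$ is not divisible by $m$, since otherwise $X_0$ would have good reduction. So $f(\xi)$ is not a unit at $v$, and $\xi$ is congruent to exactly one $\beta_i$. The absolute Galois group of $F_v$ fixes $\xi$, so it fixes $\beta_i$, and thus $\beta_i\in F_v$. Let $a_v$ be the point above $\beta_i$. Over $K_v(d^{1/m})$, the points $a_v$ and $z$ have the same reduction on the smooth model of $C$. So $a_v-z$ lies in the kernel of reduction, which is a pro-$p$ group.

In both cases $ma_v$ is linearly equivalent to $H$, and $p^n(a_v-z)\to0$.\qed

\end{document}
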